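\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\av}{\mathop{\rm av}\nolimits}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\fg}{\mathfrak{g}}

\title{{\bf Refined covering formula for Donaldson-Thomas invariants of quivers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
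\maketitle

\begin{abstract}
Numerical Donaldson-Thomas invariants of a quiver can often be written as sums of invariants of a covering quiver. We prove such a formula for the refined invariants, for every slope stability and every dimension vector, including those with strictly semistable representations. It holds whenever the covering group has a bi-invariant order, and each term is weighted by an explicit quadratic form depending on the order. It reduces the refined invariants of an arbitrary quiver to those of a tree. For a quiver with homogeneous potential, it computes the contribution of the attracting locus. We also show that orderability is necessary for a formula of this shape.
\end{abstract}

\section{Introduction}
This paper concerns the behavior of refined Donaldson-Thomas (DT) invariants under coverings of quivers. We express the refined invariants of a quiver through those of a covering, with no primitivity or genericity assumption. There are two ingredients. One is a homomorphism of Lie algebras from the periodic part of the quantum torus of the covering to the quantum torus of the base. The other is a canonical filtration on framed representations.

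\subsection{The covering problem}
Let $Q$ be a finite quiver with a stability parameter $\theta$. For a dimension vector $d$ we have the \textit{refined rational DT invariant}
\[
\oOm_Q(d)\in\mathbb{Q}(v).
\]
It is obtained from the logarithm of the series counting semistable representations over a field with $v^2$ elements (cf.~Subsection~\ref{subsec:DT}). Its value at $v=-1$ is the numerical invariant of Joyce-Song~\cite{JS}.

Let $\pi\colon\tQ\to Q$ be a Galois covering with group $\Gamma$. We equip $\tQ$ with the pull-back of $\theta$. The numerical invariants of the two quivers have been compared in many works. Reineke~\cite{Rei2} and Weist~\cite{Wei} described torus fixed points of moduli of stable representations by coverings. Gaiotto-Moore-Neitzke~\cite{GMN} and Cecotti-Del Zotto~\cite{CDZ} used finite coverings to compute BPS spectra. Zhou~\cite{Zho} and Chen-Mandel-Qin~\cite{CMQ} studied the corresponding folding of classical scattering diagrams. For finite abelian $\Gamma$, Aspman-Closset-Furrer-Manschot~\cite{ACFM} conjectured the formula
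\begin{align}\label{numerical}
\oOm_Q(d)|_{v=-1}=\frac{1}{|\Gamma|}\sum_{\pi\delta=d}\pm\,\oOm_{\tQ}(\delta)|_{v=-1},
\end{align}
also in the presence of a potential. They derived it in several cases, among them that of acyclic quivers. This leads to the following problem.

\begin{prob}\label{prob}
Find a covering formula for the refined invariants which is valid for all dimension vectors.
\end{prob}

The closest results known to us are these. If semistability and stability coincide, one can apply the Bia\l ynicki-Birula decomposition to the smooth moduli space, and Boos-Franzen~\cite{BF} computed its attracting sets in terms of abelian coverings. Descombes~\cite{Des1} proved a hyperbolic localization formula for the DT sheaf, and raised the question of a version for BPS invariants in the presence of strictly semistable objects; see also the sequel~\cite{Des2}. In~\cite{ACFM} there is a refined relation for a special class of finite coverings, called symmetric. It replaces $v$ by a power of $v$, and uses modified invariants of $\tQ$ instead of the usual ones.

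\subsection{Main result}
By an \textit{ordered group} we mean a group with a total order invariant under left and right multiplication. Free groups and free abelian groups have such orders. Suppose that $\Gamma$ is ordered. For a dimension vector $\delta$ on $\tQ$ we set
\begin{align}\label{def:s}
s(\delta)=\sum_{\gamma\in\Gamma,\ \gamma>1}\langle\gamma\delta,\delta\rangle\in\mathbb{Z},
\end{align}
where $\langle\ ,\ \rangle$ is the antisymmetrized Euler form of $\tQ$.

The covering is described by a grading $\deg\colon Q_1\to\Gamma$ of the arrows. We call a representation of $Q$ \textit{bounded} if the degrees of the paths acting non-trivially on it form a well-ordered set. For $\Gamma=\mathbb{Z}$ this says that the degrees are bounded below, and it is the analogue of having a limit under the associated $\mathbb{G}_m$-action. We write $\oOm^{\rm b}_{Q,W}(d)$ for the invariant which counts bounded representations, weighted by a potential $W$. Our main result is the following answer to Problem~\ref{prob}.

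\begin{thm}{\bf [Theorem~\ref{thm:main}]}\label{thm:intro}
Let $Q$ be a finite quiver graded by an ordered group $\Gamma$, and let $W$ be a potential whose cycles have trivial degree. Then for every $\theta$ and every $d\neq0$ we have
\begin{align}\label{main:formula}
\oOm^{\rm b}_{Q,W}(d)=\sum_{\delta\in\pi^{-1}(d)/\Gamma}v^{s(\delta)}\,\oOm_{\tQ,W}(\delta),
\end{align}
and only finitely many terms are non-zero. If $Q$ is acyclic, or if $\deg a\ge1$ for all arrows $a$, then every representation is bounded and the left hand side is the usual invariant.
\end{thm}

We obtain the following consequences and complements.
\begin{itemize}
\item For $\Gamma=\mathbb{Z}$ there is a version without logarithms, which counts the semistable representations themselves (cf.~Theorem~\ref{thm:window}).
\item For every connected quiver, with or without oriented cycles, the refined invariants with zero potential are twisted sums of invariants of the universal covering tree (cf.~Corollary~\ref{cor:tree}).
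\item For generic stability this gives a localization formula for the intersection Betti numbers of singular quiver moduli spaces (cf.~Corollary~\ref{cor:IH}).
\item The analogue of (\ref{main:formula}) fails for a covering of degree three, whatever exponents are used (cf.~Example~\ref{exam:finite}). A formula with a universal quadratic exponent exists only if $\Gamma$ is orderable (cf.~Proposition~\ref{prop:necessary}).
\end{itemize}
Two limitations should be kept in mind. The terms of (\ref{main:formula}) are rational functions, so it is not a manifestly positive formula. Also, it says nothing about unbounded representations when these exist.

\subsection{Idea for the quiver with one loop}\label{subsec:loop}
Let $Q$ have one vertex and one loop, whose degree is the positive generator of $\Gamma=\mathbb{Z}$. Let $W=0$. Then $\tQ$ is the infinite chain
\[
\cdots\to e_{-1}\to e_0\to e_1\to\cdots.
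\]
For $d=1$ the moduli space is an affine line, which is attracted to its origin. Accordingly $s(e_0)=1$ and $\oOm_Q(1)=v$.

For $d=2$ every representation is strictly semistable over the algebraic closure. Up to translation there are two lifts with connected support, and
\begin{align*}
s(2e_0)&=4, & \oOm_{\tQ}(2e_0)&=-\frac{1}{2(v+v^{-1})},\\
s(e_0+e_1)&=3, & \oOm_{\tQ}(e_0+e_1)&=\frac12.
\end{align*}
So the right hand side of (\ref{main:formula}) is
\[
\frac{v^3}{2}-\frac{v^4}{2(v+v^{-1})}=\frac{v^2}{2(v+v^{-1})}.
\]
This is indeed $\oOm_Q(2)$, the double cover contribution of the affine line. Note that the weight of $2e_0$ is not the square of the weight of $e_0$. Thus the formula does not match multiple cover contributions separately, and the discrepancy is absorbed by the other lift. This is the new feature of non-primitive dimension vectors.

\subsection{Twisted folding}
The numerical arguments of \cite{Zho,CMQ,ACFM} use the fact that $x^\delta\mapsto x^{\pi\delta}$ induces a homomorphism on the $\Gamma$-invariant part of the classical torus Lie algebra. This comes down to the additivity of the skew form. In the quantum torus the structure constants are $v^\omega-v^{-\omega}$, which are not additive in $\omega$, so that argument breaks down. In place of additivity we use the telescoping identity
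\begin{align}\label{telescope}
\sum_g v^{\sum_{h<g}\omega_h-\sum_{h>g}\omega_h}\,(v^{\omega_g}-v^{-\omega_g})
=v^{\sum_h\omega_h}-v^{-\sum_h\omega_h}.
\end{align}
It holds for any finitely supported family of integers on a totally ordered set. The exponents in (\ref{telescope}) are given by the polarization of (\ref{def:s}). Hence $x^\delta\mapsto v^{s(\delta)}x^{\pi\delta}$ induces a homomorphism of Lie algebras, though not of associative algebras.

It remains to find the image of the counting series of $\tQ$. We do this through framed representations, as in Engel-Reineke~\cite{ER} and Joyce-Song~\cite{JS}. The device of comparing a space with its covering through framed objects, and then passing to logarithms, was used by Toda~\cite{Tod} for numerical invariants of one dimensional sheaves.

\section{Refined DT invariants of quivers}
This section fixes conventions and recalls some standard identities. All quivers are locally finite, and all representations have finite total dimension. An arrow $a$ goes from $a'$ to $a''$.

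\subsection{Quantum tori}
Let $q$ be a prime power and $v\in\mathbb{C}$ a square root of $q$. For dimension vectors $d,e$ on a quiver $Q$ we set
\[
\chi(d,e)=\sum_{i\in Q_0}d_ie_i-\sum_{a\in Q_1}d_{a'}e_{a''},\qquad
\langle d,e\rangle=\chi(d,e)-\chi(e,d),
\]
and $|d|=\sum_i d_i$. The \textit{quantum torus} $T$ consists of all formal sums $\sum_d c_dx^d$ with $c_d\in\mathbb{C}$, with the product
\[
x^dx^e=v^{\langle d,e\rangle}x^{d+e}.
\]
This makes sense for infinite $Q$ too, since each $d$ has finitely many decompositions. Let $T_+$ be the ideal of series with zero constant term. Then $\exp$ and $\log$ are inverse bijections between $T_+$ and $1+T_+$.

\subsection{Counting series}
Representations are taken over $\mathbb{F}_q$. A \textit{weight} is a function $w$ from isomorphism classes of representations to $\mathbb{C}^{\ast}$ such that $w(M)=w(M')w(M/M')$ for all $M'\subset M$. A \textit{potential} $W$ is a finite $\mathbb{F}_q$-linear combination of oriented cycles. It gives the weight
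\[
w(M)=\psi(\mathrm{tr}\,W(M)),
\]
where $\psi$ is a fixed non-trivial additive character of $\mathbb{F}_q$. This is the exponential sum version of the theory in~\cite{KS}. For a class $\mathcal{C}$ of representations we set
\[
[\mathcal{C}]=\sum_{M\in\mathcal{C}/\cong}\frac{w(M)}{|\Aut M|}\,v^{\chi(\dim M,\dim M)}x^{\dim M}\in T.
\]

\begin{lem}{\bf (cf.~\cite{Rei1})}\label{lem:hall}
Let $\mathcal{C}$ be the class of representations having a subrepresentation in $\mathcal{A}$ with quotient in $\mathcal{B}$. If such a subrepresentation is always unique, then $[\mathcal{C}]=[\mathcal{A}][\mathcal{B}]$.
\end{lem}
\begin{proof}
Let $M'$ and $M''$ have dimension vectors $d$ and $e$. The groupoid of pairs $N\subset M$ with $N\cong M'$ and $M/N\cong M''$ has cardinality
\[
\frac{|\Ext^1(M'',M')|}{|\Hom(M'',M')|\,|\Aut M'|\,|\Aut M''|}
=\frac{q^{-\chi(e,d)}}{|\Aut M'|\,|\Aut M''|}.
\]
Now use $\chi(d+e,d+e)-2\chi(e,d)=\chi(d,d)+\chi(e,e)+\langle d,e\rangle$.
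\end{proof}

\subsection{Rational DT invariants}\label{subsec:DT}
Fix $\theta\in\mathbb{R}^{Q_0}$, and define the slope of $d\neq0$ by $\mu(d)=\sum_i\theta_id_i/|d|$. A representation is \textit{semistable} if no non-zero subrepresentation has larger slope. We make no genericity assumption on $\theta$.

Let $\mathcal{S}$ be a Serre subcategory of the category of representations. Let $\mathcal{S}_\mu$ consist of zero and the semistable objects of $\mathcal{S}$ of slope $\mu$. Harder-Narasimhan filtrations and Lemma~\ref{lem:hall} give
\begin{align}\label{HN}
[\mathcal{S}]=\prod_\mu[\mathcal{S}_\mu],
\end{align}
with slopes decreasing from left to right. An element of $1+T_+$ has at most one factorization of this form, in which the non-constant terms of the $\mu$-th factor have slope $\mu$. Indeed, the coefficient of $x^d$ in the product is its coefficient in the $\mu(d)$-th factor plus an expression in coefficients of smaller total degree.

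\begin{defi}
The rational DT invariants of $\mathcal{S}$ are defined by
\[
\log[\mathcal{S}_\mu]=\sum_{\mu(d)=\mu}\frac{\oOm^{\mathcal{S}}(d)}{v-v^{-1}}\,x^d.
\]
If $\mathcal{S}$ consists of all representations, we denote them by $\oOm_{Q,W}(d)$, and we omit $W$ if it is zero.
\end{defi}
By (\ref{HN}), the number $\oOm_Q(d)$ is the value at $v$ of a rational function which does not depend on $q$.

\subsection{Framed representations}
Suppose that a quiver has a source $\infty$. If $\dim M_\infty=1$, let $M^\circ\subset M$ be the subrepresentation obtained by deleting $M_\infty$. We say that $M$ is \textit{cyclic} if $\dim M_\infty=1$ and $M_\infty$ generates $M$. We write $x_\infty$ for the monomial of the vertex $\infty$. The simple representation at $\infty$ is assumed to have weight one.

\begin{lem}{\bf (cf.~\cite{ER})}\label{lem:framed}
Let $\mathcal{S}$ be a Serre subcategory of representations vanishing at $\infty$. Let $Z$ be the counting series of cyclic $M$ with $M^\circ\in\mathcal{S}$. Then
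\[
(v-v^{-1})Z=[\mathcal{S}]\,x_\infty\,[\mathcal{S}]^{-1}.
\]
\end{lem}
\begin{proof}
Let $\mathcal{C}$ be the class of all $M$ with $\dim M_\infty=1$ and $M^\circ\in\mathcal{S}$. Applying Lemma~\ref{lem:hall} to $M^\circ\subset M$ gives $[\mathcal{C}]=[\mathcal{S}]x_\infty/(v-v^{-1})$. Applying it to the subrepresentation generated by $M_\infty$ gives $[\mathcal{C}]=Z[\mathcal{S}]$.
\end{proof}

For a finite quiver $Q$, let $Q^+$ be obtained by adding a vertex $\infty$ and one arrow $\infty\to i$ for each $i\in Q_0$. The quantum torus $T$ of $Q$ is a subalgebra of that of $Q^+$.

\begin{lem}\label{lem:cancel}
If $B,C\in1+T_+$ satisfy $Bx_\infty B^{-1}=Cx_\infty C^{-1}$, then $B=C$.
\end{lem}
\begin{proof}
The series $C^{-1}B$ commutes with $x_\infty$. Since $x^dx_\infty=q^{|d|}x_\infty x^d$, it is constant.
\end{proof}

\section{Coverings with ordered groups}
From now on $Q$ is a finite quiver and $\Gamma$ is an ordered group. We fix a map $\deg\colon Q_1\to\Gamma$. The degree of the path which traverses $a_1,\dots,a_n$ in this order is $\deg a_1\cdots\deg a_n$. We also fix a potential $W$ whose cycles have trivial degree.

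\subsection{The covering quiver}
The quiver $\tQ$ has vertex set $\Gamma\times Q_0$, and an arrow
\[
(g,a')\longrightarrow(g\deg a,\,a'')
\]
for each $g\in\Gamma$ and $a\in Q_1$. It need not be connected. The group $\Gamma$ acts by left multiplication, with quotient map $\pi\colon\tQ\to Q$. Every Galois covering with group $\Gamma$ takes this form once a vertex is chosen in each fiber.

We use $\delta,\varepsilon$ for dimension vectors on $\tQ$, and $\tchi$ for its Euler form. We have $(\gamma\delta)(g,i)=\delta(\gamma^{-1}g,i)$ and $(\pi\delta)_i=\sum_g\delta(g,i)$. Hence
\begin{align}\label{sum:chi}
\chi(\pi\delta,\pi\varepsilon)=\sum_{\gamma\in\Gamma}\tchi(\delta,\gamma\varepsilon),\qquad
\langle\pi\delta,\pi\varepsilon\rangle=\sum_{\gamma\in\Gamma}\langle\delta,\gamma\varepsilon\rangle,
\end{align}
and both sums have finitely many non-zero terms. An ordered group is torsion free, so $\Gamma$ acts freely on the non-zero dimension vectors.

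\subsection{Bounded representations}
\begin{defi}
For a representation $M$ of $Q$, let $D(M)\subset\Gamma$ be the set of degrees of the paths, trivial paths included, whose action on $M$ is non-zero. We say that $M$ is bounded if $D(M)$ is well-ordered.
\end{defi}

We use two facts due to Neumann~\cite{Neu}.
\begin{itemize}
\item[(N1)] The union and the product of two well-ordered subsets of $\Gamma$ are well-ordered.
\item[(N2)] The monoid generated by finitely many elements $\ge1$ is well-ordered.
\end{itemize}

\begin{lem}\label{lem:serre}
Bounded representations form a Serre subcategory. If $Q$ is acyclic, or if $\deg a\ge1$ for all $a$, then every representation is bounded.
\end{lem}
\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact. Clearly $D(M')$ and $D(M'')$ lie in $D(M)$. Writing the arrows of $M$ as block triangular matrices, we also find
\[
D(M)\subset D(M')\cup D(M'')\cup\bigcup_{a\in Q_1}D(M'')\cdot\deg a\cdot D(M').
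\]
The first assertion follows from (N1). If $Q$ is acyclic, then $D(M)$ is finite. The remaining case follows from (N2).
\end{proof}

We denote the counting series of this subcategory by $A$, its factors in (\ref{HN}) by $A_\mu$, and its rational invariants by $\oOm^{\rm b}_{Q,W}(d)$.

\subsection{Counting series on the covering}
A representation $N$ of $\tQ$ has a push-forward $\pi_*N$, with $(\pi_*N)_i=\bigoplus_gN_{(g,i)}$. We give $N$ the weight $w(\pi_*N)$, and we give $\delta$ the slope $\mu(\pi\delta)$. Let $\tT$ be the quantum torus of $\tQ$. Counting all representations of $\tQ$, we obtain the series $\tA=\prod_\mu\tA_\mu$ and the invariants $\oOm_{\tQ,W}(\delta)$.

We need two subspaces of $\tT$.
\begin{itemize}
\item The subalgebra $\tT^{\rm fin}$ consists of the series with finitely many non-zero terms over each $d$.
\item The space $\fg$ consists of the $\Gamma$-invariant series in $\tT_+$ whose non-zero terms over each $d$ form finitely many $\Gamma$-orbits.
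\end{itemize}

\begin{lem}\label{lem:connected}
The series $\log\tA$ and $\log\tA_\mu$ involve only dimension vectors with connected support. They belong to $\fg$.
\end{lem}
\begin{proof}
Suppose that the support of $\delta$ is $S_1\sqcup S_2$, where the $S_j$ are non-empty and no arrow joins them. To find the coefficient of $x^\delta$, we may discard all monomials not supported on $S_1\sqcup S_2$. A representation supported there is a direct sum $N_1\oplus N_2$ with $N_j$ supported on $S_j$. It is semistable of slope $\mu$ if and only if each non-zero $N_j$ is. So each of $\tA$ and $\tA_\mu$ becomes a product of two commuting series supported on $S_1$ and on $S_2$, and its logarithm has no term $x^\delta$.

Both series are $\Gamma$-invariant. Since $\tQ$ is locally finite with finitely many orbits of vertices, there are finitely many orbits of vectors with connected support over each $d$.
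\end{proof}

\section{Counting invariants under ordered coverings}
Here we construct the twisted folding map and deduce the main theorem.

\subsection{The twisted folding map}
Let $s$ be the quadratic form (\ref{def:s}). Using the $\Gamma$-invariance of $\tchi$ and (\ref{sum:chi}), we can rewrite it as
\begin{align}\label{s:chi}
s(\delta)=\chi(\pi\delta,\pi\delta)-\tchi(\delta,\delta)-2\sum_{\gamma>1}\tchi(\delta,\gamma\delta).
\end{align}

\begin{lem}\label{lem:s}
The function $s$ is $\Gamma$-invariant. If $\omega_h=\langle\delta,h\varepsilon\rangle$, then for every $g\in\Gamma$ we have
\begin{align}\label{polar}
s(\delta+g\varepsilon)=s(\delta)+s(\varepsilon)+\sum_{h<g}\omega_h-\sum_{h>g}\omega_h.
\end{align}
\end{lem}
\begin{proof}
We have $\langle\gamma g\delta,g\delta\rangle=\langle g^{-1}\gamma g\delta,\delta\rangle$, and the set $\{\gamma>1\}$ is stable under conjugation. Thus $s(g\delta)=s(\delta)$. The cross terms of $s(\delta+g\varepsilon)$ are
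\[
\sum_{\gamma>1}\bigl(\langle\gamma\delta,g\varepsilon\rangle+\langle\gamma g\varepsilon,\delta\rangle\bigr)
=\sum_{\gamma>1}\bigl(\omega_{\gamma^{-1}g}-\omega_{\gamma g}\bigr).
\]
As $\gamma$ runs over the elements $>1$, the elements $\gamma^{-1}g$ and $\gamma g$ run over those $<g$ and those $>g$ respectively.
\end{proof}

\begin{defi}
We define linear maps $L\colon\tT^{\rm fin}\to T$ and $\Phi\colon\fg\to T$ by
\[
L\Bigl(\sum_\delta c_\delta x^\delta\Bigr)=\sum_\delta c_\delta v^{s(\delta)}x^{\pi\delta},\qquad
\Phi\Bigl(\sum_\delta c_\delta x^\delta\Bigr)=\sum_{\delta\bmod\Gamma}c_\delta v^{s(\delta)}x^{\pi\delta}.
\]
\end{defi}

\begin{prop}\label{prop:lie}
(i) If $X\in\fg$ and $Y\in\tT^{\rm fin}$, then $[Y,X]\in\tT^{\rm fin}$ and
\[
L([Y,X])=[L(Y),\Phi(X)].
\]

(ii) The space $\fg$ is a Lie subalgebra of $\tT$, and $\Phi$ is a homomorphism of Lie algebras.
\end{prop}
\begin{proof}
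(i) Over a fixed $d$, the series $Y$ is a finite combination of monomials and $X$ is a finite combination of orbit sums. So we may assume $Y=x^\delta$ and $X=\sum_gx^{g\varepsilon}$. With $\omega_g=\langle\delta,g\varepsilon\rangle$ we have
\[
[Y,X]=\sum_g(v^{\omega_g}-v^{-\omega_g})\,x^{\delta+g\varepsilon},
\]
which is a finite sum. Let $g_1<\dots<g_r$ be the elements with $\omega_g\ne0$. For $0\le j\le r$ put
\[
t_j=\sum_{k\le j}\omega_{g_k}-\sum_{k>j}\omega_{g_k}.
\]
By (\ref{polar}),
\[
L([Y,X])=v^{s(\delta)+s(\varepsilon)}\sum_{j=1}^r(v^{t_j}-v^{t_{j-1}})\,x^{\pi\delta+\pi\varepsilon}.
\]
By (\ref{sum:chi}) we have $t_r=-t_0=\langle\pi\delta,\pi\varepsilon\rangle$. Hence the right hand side is the commutator of $v^{s(\delta)}x^{\pi\delta}$ and $v^{s(\varepsilon)}x^{\pi\varepsilon}$.

(ii) For $Y\in\tT^{\rm fin}\cap\tT_+$ put $\av(Y)=\sum_\gamma\gamma(Y)$. Since $\Gamma$ acts freely on the non-zero dimension vectors, $\av$ is a well-defined surjection onto $\fg$, and $\Phi(\av(Y))=L(Y)$. For $X\in\fg$ we have $[\av(Y),X]=\av([Y,X])$, because $X$ is invariant. Now apply (i).
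\end{proof}

By the Baker-Campbell-Hausdorff formula, $\exp\fg$ is a subgroup of $1+\tT_+$. The rule $\Phi(\exp X)=\exp\Phi(X)$ then defines a group homomorphism $\exp\fg\to1+T_+$. Exponentiating (i), we find that for $G\in\exp\fg$ and $Y\in\tT^{\rm fin}$ the series $GYG^{-1}$ lies in $\tT^{\rm fin}$, and
\begin{align}\label{adjoint}
L(GYG^{-1})=\Phi(G)\,L(Y)\,\Phi(G)^{-1}.
\end{align}
In each total degree these formulas involve finitely many commutators.

\subsection{Comparison of framed series}
We grade $Q^+$ by giving the new arrows trivial degree. The previous subsection applies to $Q^+$, and its maps $L$ and $\Phi$ extend those of $Q$. On the covering of $Q^+$ we distinguish the source $(1,\infty)$, and we write $\widetilde{x}_\infty$ for its monomial. Note that $L(\widetilde{x}_\infty)=x_\infty$.

Let $Z$ count the cyclic representations $M$ of $Q^+$ with $M^\circ$ bounded. Let $\widetilde{Z}$ count the cyclic representations of the covering of $Q^+$. The latter vanish at $(g,\infty)$ for $g\ne1$. Lemma~\ref{lem:framed} gives
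\begin{align}\label{two:framed}
(v-v^{-1})Z=Ax_\infty A^{-1},\qquad
(v-v^{-1})\widetilde{Z}=\tA\,\widetilde{x}_\infty\tA^{-1}.
\end{align}
In particular $\widetilde{Z}$ has finitely many terms over each dimension vector of $Q^+$. The next lemma is proved in Section~\ref{sec:filtration}.

\begin{lem}\label{lem:compare}
We have $L(\widetilde{Z})=Z$.
\end{lem}

\subsection{The covering formula}
\begin{thm}\label{thm:main}
We have $\Phi(\tA)=A$, and $\Phi(\tA_\mu)=A_\mu$ for every $\mu$. Consequently, for every $d\neq0$,
\[
\oOm^{\rm b}_{Q,W}(d)=\sum_{\delta\in\pi^{-1}(d)/\Gamma}v^{s(\delta)}\,\oOm_{\tQ,W}(\delta).
\]
Only the finitely many orbits with connected support contribute.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:connected}, the series $\tA$ and $\tA_\mu$ lie in $\exp\fg$. By (\ref{adjoint}), (\ref{two:framed}) and Lemma~\ref{lem:compare},
\[
\Phi(\tA)\,x_\infty\,\Phi(\tA)^{-1}=(v-v^{-1})L(\widetilde{Z})=Ax_\infty A^{-1}.
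\]
Hence $\Phi(\tA)=A$ by Lemma~\ref{lem:cancel}.

Modulo terms of total degree $>n$, only finitely many factors of $\tA=\prod_\mu\tA_\mu$ differ from $1$. As $\Phi$ is a group homomorphism compatible with total degree, we obtain $A=\prod_\mu\Phi(\tA_\mu)$. All non-constant terms of $\Phi(\tA_\mu)$ have slope $\mu$. By the uniqueness of the factorization (\ref{HN}), we have $\Phi(\tA_\mu)=A_\mu$. Therefore $\Phi(\log\tA_\mu)=\log A_\mu$, and the formula is the coefficient of $x^d$ in this identity.
\end{proof}

Together with Lemma~\ref{lem:serre}, this proves Theorem~\ref{thm:intro}.

\subsection{A version without logarithms}
In this subsection $\Gamma=\mathbb{Z}$, and $\sigma$ is the translation $(k,i)\mapsto(k+1,i)$. The \textit{barycenter} of $\delta\neq0$ is
\[
\beta(\delta)=\frac{1}{|\delta|}\sum_{k,i}k\,\delta(k,i).
\]
The semistable representations of $\tQ$ of slope $\mu$, together with zero, form an abelian category of finite length. We regard $\beta$ as a slope function on it. Let $\mathcal{W}_\mu$ be the class of its objects all of whose Harder-Narasimhan factors for $\beta$ have barycenter in $[0,1)$.

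\begin{thm}\label{thm:window}
Let $d$ have slope $\mu$. Then
\[
\sum_M\frac{w(M)}{|\Aut M|}
=\sum_{\pi\delta=d}q^{-\sum_{k>0}\tchi(\delta,\sigma^k\delta)}\sum_N\frac{w(\pi_*N)}{|\Aut N|}.
\]
Here $M$ runs over the isomorphism classes of bounded semistable representations of dimension $d$, and $N$ over those of objects of $\mathcal{W}_\mu$ of dimension $\delta$. Only finitely many $\delta$ contribute.
\end{thm}
\begin{proof}
Put $B=[\mathcal{W}_\mu]$ and $B_k=\sigma^k(B)$. For $N\in\mathcal{W}_\mu$, each connected component of the support defines a direct summand. This summand is both a subobject and a quotient, so its barycenter lies in $[0,1)$. It follows that $B\in\tT^{\rm fin}$. By (\ref{s:chi}), the assertion is equivalent to $L(B)=A_\mu$.

Group the Harder-Narasimhan factors for $\beta$ by the integer part of their barycenter. Lemma~\ref{lem:hall} gives
\begin{align}\label{periodic}
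\tA_\mu=\cdots B_1B_0B_{-1}\cdots,
\end{align}
where the product converges coefficientwise. Next, by (\ref{polar}), both $L(x^\delta x^{\sigma^k\varepsilon})$ and $L(x^{\sigma^{k+1}\varepsilon}x^\delta)$ are equal to
\[
v^{s(\delta)+s(\varepsilon)+\sum_{h\le k}\omega_h-\sum_{h>k}\omega_h}\,x^{\pi\delta+\pi\varepsilon}.
\]
We now work on the covering of $Q^+$, modulo terms of total degree $>n$. The last formula shows that for $Y\in\tT^{\rm fin}$,
\begin{align}\label{trace}
L(YB_k)=L(B_{k+1}Y)\quad\mbox{for all }k,
\end{align}
and that this common value is $L(Y)L(B)$ for $k\gg0$ and $L(B)L(Y)$ for $k\ll0$.

For $m>0$ put $Y_{-m}=\widetilde{x}_\infty$, and $Y_{k+1}=B_kY_kB_k^{-1}$ for $-m\le k<m$. By (\ref{trace}),
\[
L(B_kY_k)=L(Y_{k+1}B_k)=L(B_{k+1}Y_{k+1}).
\]
Hence $L(B_{-m}\widetilde{x}_\infty)=L(B_mY_m)$.

The series $Y_m$ is a combination of iterated commutators of $\widetilde{x}_\infty$ with at most $n$ of the series $\log B_k$, with coefficients independent of $m$. Any monomial commutes with almost all translates of any other monomial. So only finitely many of these iterated commutators are non-zero, even if the indices $k$ range over all of $\mathbb{Z}$. Thus $Y_m$ is independent of $m$ for $m\gg0$, and by (\ref{periodic}) it then equals $\tA_\mu\widetilde{x}_\infty\tA_\mu^{-1}$. Taking $m$ large, and using (\ref{adjoint}) and Theorem~\ref{thm:main}, we get
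\[
L(B)\,x_\infty=L(\tA_\mu\widetilde{x}_\infty\tA_\mu^{-1})\,L(B)=A_\mu x_\infty A_\mu^{-1}L(B).
\]
As $n$ is arbitrary, Lemma~\ref{lem:cancel} gives $L(B)=A_\mu$.
\end{proof}

\section{Applications}
In this section $W=0$ and $Q$ is connected. Our formulas hold for every prime power $q$, so we regard them as identities in $\mathbb{Q}(v)$.

\subsection{Reduction to trees}
Let $\Gamma$ be the free group on $Q_1$, and put $\deg a=a$. Embed $\Gamma$ in the ring of noncommutative power series by $a\mapsto1+X_a$. Order the monomials by length and then lexicographically, and compare two series at the first monomial where they differ. This is the Magnus order. It is bi-invariant, and every generator is $>1$.

The quiver $\tQ$ is a disjoint union of copies of the universal covering $U$ of $Q$. They are permuted transitively by $\Gamma$, and the stabilizer of one copy is $\pi_1(Q)$. We give $\pi_1(Q)$ the induced order, and we use it to define $s$ on $U$.

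\begin{cor}\label{cor:tree}
For every connected finite quiver $Q$, every $\theta$ and every $d\ne0$, we have
\[
\oOm_Q(d)=\sum_{\delta}v^{s(\delta)}\,\oOm_U(\delta).
\]
The sum is over the dimension vectors on the tree $U$ which lift $d$ and have connected support, modulo $\pi_1(Q)$.
\end{cor}
\begin{proof}
All representations are bounded by Lemma~\ref{lem:serre}, so Theorem~\ref{thm:main} computes $\oOm_Q(d)$. A vector with connected support can be translated into $U$, uniquely up to $\pi_1(Q)$. For such a vector only the elements of $\pi_1(Q)$ contribute to (\ref{def:s}).
\end{proof}

\subsection{Intersection cohomology of singular moduli spaces}
Let $M_d$ be the moduli space of semistable complex representations of dimension $d$. Suppose that $\langle\ ,\ \rangle$ vanishes on the dimension vectors of slope $\mu(d)$, and that there is a stable representation of dimension $d$. Put $y=-v$, and write the invariants as functions of $y$. Define $\Omega_Q$ by
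\begin{align}\label{integral}
\frac{\oOm_Q(d;y)}{y-y^{-1}}=\sum_{n|d}\frac{\Omega_Q(d/n;y^n)}{n(y^n-y^{-n})}.
\end{align}
The theorem of Meinhardt-Reineke~\cite{MR} states that, under these assumptions,
\[
\Omega_Q(d;y)=\sum_k\dim IH^k_c(M_d,\mathbb{Q})\,(-y)^{k-\dim M_d}.
\]

\begin{cor}\label{cor:IH}
Under the above assumptions, this polynomial is equal to
\[
\sum_{n|d}\frac{\mathrm{m}(n)}{n}\cdot\frac{y-y^{-1}}{y^n-y^{-n}}
\sum_{\delta\in\pi^{-1}(d/n)/\pi_1(Q)}(-y^n)^{s(\delta)}\,\oOm_U(\delta;y^n),
\]
where $\mathrm{m}$ is the M\"obius function.
\end{cor}
\begin{proof}
Apply M\"obius inversion to (\ref{integral}), and substitute Corollary~\ref{cor:tree}.
\end{proof}

\subsection{Finite coverings}
Let $Q$ be acyclic, and let $Q'\to Q$ be a connected covering of finite degree $r$. Both quivers have the universal covering $U$. Give $\pi_1(Q')\subset\pi_1(Q)$ the induced order, and let $s'$ be the corresponding quadratic form. Theorem~\ref{thm:main} gives
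\begin{align*}
\oOm_{Q'}(d')&=\sum_{\delta\mapsto d'}v^{s'(\delta)}\,\oOm_U(\delta),\\
\oOm_Q(d)&=\frac1r\sum_{d'\mapsto d}\ \sum_{\delta\mapsto d'}v^{s(\delta)}\,\oOm_U(\delta),
\end{align*}
where $\delta$ is taken modulo $\pi_1(Q')$ in both lines. By (\ref{s:chi}),
\[
s(\delta)-s'(\delta)\equiv\chi_Q(d,d)-\chi_{Q'}(d',d')\pmod2.
\]
So at $v=-1$ the inner sum is $\pm\oOm_{Q'}(d')$, and we recover the formula (\ref{numerical}) of~\cite{ACFM} for acyclic quivers. For general $v$ the terms of $\oOm_{Q'}(d')$ are shifted by different powers of $v$. The next example shows that this cannot be avoided.

\begin{exam}\label{exam:finite}\rm
Let $Q$ be the Kronecker quiver with three arrows. Take $d=(2,3)$ and $\theta=(3,-2)$, where the source is listed first. The moduli space is smooth of dimension six (see e.g.~\cite{BF}), and
\[
\oOm_Q(d)=v^{-6}+v^{-4}+3v^{-2}+3+3v^2+v^4+v^6.
\]
Give the arrows the degrees $0,1,2$ in $\mathbb{Z}/3\mathbb{Z}$. The covering $Q'$ is the complete bipartite quiver with three sources and three sinks. No lift $d'$ of $d$ has strictly semistable representations. So each $\oOm_{Q'}(d')$ is zero or a normalized Poincar\'e polynomial~\cite{Rei1}, and has non-negative coefficients.

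Take $d'$ equal to one at two sources and at all three sinks. Its moduli space is the smooth toric surface of the hexagon
\[
\{t\in[0,2]^3: t_1+t_2+t_3=3\},
\]
so $\oOm_{Q'}(d')=v^{-2}+4+v^2$. Since $4>3$, there is no identity
\[
\oOm_Q(d)=\sum_{d'\bmod\mathbb{Z}/3\mathbb{Z}}v^{n(d')}\,\oOm_{Q'}(d')
\]
for any integers $n(d')$.
\end{exam}

\subsection{Necessity of the order}
Now let $\Gamma$ be any group. For a function $f\colon\Gamma\to\mathbb{Z}$, put
\[
s_f(\delta)=\sum_{\gamma\in\Gamma}f(\gamma)\,\tchi(\delta,\gamma\delta).
\]
If $\Gamma$ is ordered, then $s=s_f$ for the function
\begin{align}\label{sign}
f(\gamma)=1\ \ (\gamma<1),\qquad f(1)=0,\qquad f(\gamma)=-1\ \ (\gamma>1).
\end{align}

\begin{prop}\label{prop:necessary}
Suppose that (\ref{main:formula}) holds with $s_f$ in place of $s$, for all acyclic $\Gamma$-graded quivers and all choices of orbit representatives. Then $f$ is the function (\ref{sign}) of a bi-invariant order on $\Gamma$.
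\end{prop}
\begin{proof}
Take two vertices $i,j$ and $r$ arrows $i\to j$ with distinct degrees $g_1,\dots,g_r$. Let $d=(1,1)$ and $\theta_i>\theta_j$. The moduli space is $\mathbb{P}^{r-1}$. Up to translation, the lifts with connected support are the vectors $\delta_k$ equal to one at $(1,i)$ and at $(g_k,j)$. Each has invariant $1$. So the assumption gives
\[
\sum_{k=1}^rv^{s_f(\delta_k)}=v^{r-1}+v^{r-3}+\dots+v^{1-r},\qquad
s_f(\delta_k)=f(1)-\sum_{l\ne k}f(g_lg_k^{-1}).
\]
For $r=1$ we get $f(1)=0$. For $r=2$ we get $\{f(g),f(g^{-1})\}=\{1,-1\}$ whenever $g\ne1$.

Define $g<h$ to mean $f(hg^{-1})=-1$. This relation is right invariant, and exactly one of $g<h$ and $h<g$ holds if $g\neq h$. If $g_1<g_2<g_3<g_1$, then all three exponents for $r=3$ vanish, which is impossible. So the relation is a total order.

Finally take $r=2$, and replace the representative $\delta_1$ by $\eta\delta_1$. Its exponent becomes $-f(\eta g_2g_1^{-1}\eta^{-1})$, and it must be unchanged. Hence $f$ is invariant under conjugation, and the order is bi-invariant.
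\end{proof}

\section{Filtrations of cyclic representations}\label{sec:filtration}
It remains to prove Lemma~\ref{lem:compare}. For $\Gamma=\mathbb{Z}$ the argument is a point count of Bia\l ynicki-Birula cells in the smooth moduli space of cyclic representations; compare~\cite{BF}. A general ordered group gives no torus action, so we construct the filtrations directly. All representations in this section are those of $Q^+$ or of its covering. By Lemma~\ref{lem:serre} applied to $Q^+$, a cyclic $M$ is bounded if and only if $M^\circ$ is bounded.

\subsection{Filtered representations}
Let $\delta$ be a dimension vector on the covering of $Q^+$ with $\delta(1,\infty)=1$ and $\delta(g,\infty)=0$ for $g\ne1$. Choose vector spaces $V_{g,i}$ of dimension $\delta(g,i)$. Put
\[
V_g=\bigoplus_iV_{g,i},\qquad V=\bigoplus_gV_g,\qquad F_gV=\bigoplus_{h\le g}V_h.
\]
Let $R_\delta^{\le}$ be the vector space of representations $\rho$ of $Q^+$ on $V$ such that
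\[
\rho_a(F_gV)\subset F_{g\deg a}V\qquad\mbox{for all }a\mbox{ and }g.
\]
Since the order is right invariant, this says that $\rho_a$ has blocks $V_{g,a'}\to V_{h,a''}$ only for $h\le g\deg a$. Keeping the blocks with $h=g\deg a$ defines a surjective linear map
\[
\gr\colon R_\delta^{\le}\to R_\delta
\]
onto the space of representations of the covering on the $V_{g,i}$.

By right invariance again, a path $p$ maps $F_gV$ into $F_{g\deg p}V$, and its block $V_g\to V_{g\deg p}$ is the action of $p$ in $\gr\rho$. A cycle of trivial degree is therefore block triangular, with the diagonal blocks of $\gr\rho$. This shows that
\begin{align}\label{same:weight}
w(\rho)=w(\pi_*\gr\rho).
\end{align}

\begin{lem}\label{lem:filtered}
Every $\rho\in R^{\le}_\delta$ is bounded.
\end{lem}
\begin{proof}
To a block $V_{g,a'}\to V_{h,a''}$ attach the element $c=g\cdot\deg a\cdot h^{-1}\ge1$. Only finitely many elements $c$ occur. If a path $p$ acts non-trivially, then some product of blocks along $p$ is non-zero, say from $V_g$ to $V_h$. Then $\deg p=g^{-1}c_1\cdots c_nh$. By (N2) and (N1), these elements lie in a well-ordered set.
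\end{proof}

\subsection{The canonical filtration}
For a cyclic representation $M$ of $Q^+$ we set
\[
F_gM=\sum_{\deg p\le g}p(M_\infty),\qquad F_{<g}M=\sum_{\deg p<g}p(M_\infty),
\]
where $p$ runs over the paths starting at $\infty$. These subspaces are graded by the vertices of $Q^+$, and they are preserved by isomorphisms.

\begin{lem}\label{lem:canonical}
(i) If $\rho\in R_\delta^{\le}$ and $\gr\rho$ is cyclic, then $M=(V,\rho)$ is cyclic and $F_gM=F_gV$ for all $g$.

(ii) Every bounded cyclic representation of $Q^+$ is isomorphic to one of the form in (i).
\end{lem}
\begin{proof}
(i) The inclusion $F_gM\subset F_gV$ follows from the definition of $R^{\le}_\delta$. Since $\gr\rho$ is cyclic, the images of $M_\infty$ under the paths of degree $h$ span $V_h$ modulo $\bigoplus_{h'<h}V_{h'}$. Induction on the finitely many $h$ with $V_h\ne0$ gives $V_h\subset F_hM$. This proves the other inclusion, and shows that $M$ is cyclic.

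(ii) Let $M$ be bounded and cyclic. For each $g$ choose a complement $V_g$ of $F_{<g}M$ in $F_gM$, graded by the vertices. We have $V_g=0$ unless $g\in D(M)$. Since $D(M)$ is well-ordered, transfinite induction gives $F_gM=\bigoplus_{h\le g}V_h$ for $g\in D(M)$, and hence for all $g$. As $M$ is cyclic, $M=\bigoplus_gV_g$, and only finitely many summands are non-zero. The space $M_\infty$ lies in $V_1$, because $\infty$ is a source.

By right invariance, an arrow $a$ maps $F_gM$ into $F_{g\deg a}M$. So $M$ defines a point $\rho\in R^{\le}_\delta$ for some $\delta$. Each quotient $F_gM/F_{<g}M$ is spanned by the images of $M_\infty$ under the paths of degree $g$. This means that $\gr\rho$ is cyclic.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compare}}
\begin{proof}
Let $P_\delta$ be the group of automorphisms of $V$ which preserve the grading by vertices and the filtration. Let $G_\delta=\prod_{g,i}\mathrm{GL}(V_{g,i})$. Write $R^{\rm cyc}_\delta\subset R_\delta$ for the set of cyclic representations.

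By Lemmas~\ref{lem:filtered} and~\ref{lem:canonical}, the groupoid of bounded cyclic representations of $Q^+$ of dimension $d$ is equivalent to the disjoint union, over the $\delta$ as above with $\pi\delta=d$, of the action groupoids of $P_\delta$ on $\gr^{-1}(R^{\rm cyc}_\delta)$. Indeed, isomorphisms preserve the canonical filtration, and the filtration determines $\delta$.

The fibers of $\gr$ have $q^{r(\delta)}$ elements, and $|P_\delta|=q^{u(\delta)}|G_\delta|$, where
\begin{align*}
r(\delta)&=\sum_a\sum_g\sum_{h<g\deg a}\delta(g,a')\,\delta(h,a''),\\
u(\delta)&=\sum_i\sum_g\sum_{h<g}\delta(g,i)\,\delta(h,i).
\end{align*}
Write $h=\gamma^{-1}g\deg a$ in the first sum and $h=\gamma^{-1}g$ in the second. In both cases the condition on $h$ becomes $\gamma>1$. Hence
\[
r(\delta)-u(\delta)=-\sum_{\gamma>1}\tchi(\delta,\gamma\delta).
\]
By (\ref{same:weight}), the coefficient of $x^d$ in $Z$ is therefore
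\[
\sum_{\pi\delta=d}v^{\chi(d,d)-2\sum_{\gamma>1}\tchi(\delta,\gamma\delta)}\cdot
\frac{1}{|G_\delta|}\sum_{N\in R^{\rm cyc}_\delta}w(\pi_*N).
\]
By (\ref{s:chi}) for $Q^+$, the exponent of $v$ is $s(\delta)+\tchi(\delta,\delta)$. So the term indexed by $\delta$ is $v^{s(\delta)}$ times the coefficient of $x^\delta$ in $\widetilde{Z}$. This proves $Z=L(\widetilde{Z})$.
\end{proof}

\begin{thebibliography}{ACFM}
\bibitem[ACFM]{ACFM} J.~Aspman, C.~Closset, E.~Furrer and J.~Manschot, \emph{Galois covers of Calabi-Yau quivers and BPS state counting}, arXiv:2603.15334.
\bibitem[BF]{BF} M.~Boos and H.~Franzen, \emph{Weight spaces and attracting sets for torus actions on quiver moduli}, arXiv:2002.12049.
\bibitem[CDZ]{CDZ} S.~Cecotti and M.~Del Zotto, \emph{Galois covers of $\mathcal{N}=2$ BPS spectra and quantum monodromy}, arXiv:1503.07485.
\bibitem[CMQ]{CMQ} Q.~Chen, T.~Mandel and F.~Qin, \emph{Stability scattering diagrams and quiver coverings}, arXiv:2306.04104.
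\bibitem[De1]{Des1} P.~Descombes, \emph{Hyperbolic localization of the Donaldson-Thomas sheaf}, arXiv:2201.12215.
\bibitem[De2]{Des2} P.~Descombes, \emph{Hyperbolic localization in Donaldson-Thomas theory}, arXiv:2506.22400.
\bibitem[ER]{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math.~Z. {\bf 262} (2009), 817--848.
\bibitem[GMN]{GMN} D.~Gaiotto, G.~Moore and A.~Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm.~Math.~Phys. {\bf 299} (2010), 163--224.
\bibitem[JS]{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson-Thomas invariants}, Mem.~Amer.~Math.~Soc. {\bf 217} (2012).
\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants}, Commun.~Number Theory Phys. {\bf 5} (2011), 231--352.
\bibitem[MR]{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson-Thomas invariants versus intersection cohomology of quiver moduli}, J.~Reine Angew.~Math. {\bf 754} (2019), 143--178.
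\bibitem[Neu]{Neu} B.~H.~Neumann, \emph{On ordered division rings}, Trans.~Amer.~Math.~Soc. {\bf 66} (1949), 202--252.
\bibitem[Re1]{Rei1} M.~Reineke, \emph{The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent.~Math. {\bf 152} (2003), 349--368.
\bibitem[Re2]{Rei2} M.~Reineke, \emph{Localization in quiver moduli}, arXiv:math/0509361.
\bibitem[Tod]{Tod} Y.~Toda, \emph{Multiple cover formula of generalized DT invariants II: Jacobian localizations}, arXiv:1108.4993.
\bibitem[Wei]{Wei} T.~Weist, \emph{Localization in quiver moduli spaces}, arXiv:0903.5442.
\bibitem[Zho]{Zho} Y.~Zhou, \emph{Cluster structures and subfans in scattering diagrams}, arXiv:1901.04166.
\end{thebibliography}

\end{document}
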